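\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{example}{Example}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Conv}{Conv}
\DeclareMathOperator{\epi}{epi}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Diag}{Diag}
\DeclareMathOperator{\Span}{Span}
\DeclareMathOperator{\Rank}{Rank}
\DeclareMathOperator{\cl}{cl}
\newcommand{\R}{\mathbb{R}}
\newcommand{\I}{\mathbb{I}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cJ}{\mathcal{J}}
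\newcommand{\hK}{\widehat{\mathcal{K}}}

\title{The Reach of the Matrix Perspective in Low-Rank Optimization}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The matrix perspective function describes the convex hull of the epigraph of
$\tr f(X)$ under a rank constraint when $X$ is symmetric and $f$ is matrix convex
and superlinear. We remove all three hypotheses. For every semialgebraic penalty
we obtain a semidefinite description of size $O(n)$, whatever the rank bound $k$.
This order is optimal, and improves on the order $kn$ given by majorization. We
then ask whether the formulation is ideal, that is, whether it remains exact when
the projection matrix that models the rank is kept as a variable. We show that
its gap is exactly $\min(k,\nu)$, where $\nu$ counts the extreme points of the
closed convex hull of the penalty's epigraph. Moreover, whenever $\nu\ge2$, every
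compact convex semialgebraic set is an affine image of a face of the true hull
for large $k$ and $n$, and no ideal semidefinite formulation of any size exists
once $k\ge88$ and $n\ge176$. Finally, we show that the perspective formulation is
ideal up to absolute constants if the projection matrix may be scaled separately
from the other variables.
\end{abstract}

\section{Introduction}

Strong bounds for rank-constrained problems are usually obtained by convexifying
one substructure exactly and leaving the other constraints as they are. The most
common choice is a penalty on the eigenvalues together with the rank constraint.
This paper determines how far that substructure can be convexified.

We consider problems of the form
\begin{equation}\label{eq:prob}
\min_{X\in\mathcal S^n}\ \langle C,X\rangle+\tr f_\omega(X)+\mu\Rank(X)
\quad\text{s.t.}\quad \langle A_i,X\rangle=b_i\ \ \forall i,\quad \Rank(X)\le k,
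\end{equation}
where $1\le k\le n$, $\mu\ge0$, the penalty $\omega:\R\to\R\cup\{+\infty\}$ has a
nonempty domain, and $f_\omega$ applies $\omega$ to each eigenvalue. As in
\cite{BCP22}, we model the rank by an orthogonal projection $Y$ with $X=YX$. The
nonconvexity then lies in the \emph{mixed-projection set}
\[
\cM=\Big\{\Big(\sum_{i=1}^r x_iu_iu_i^\top,\ \sum_{i=1}^r u_iu_i^\top,\ t\Big):
0\le r\le k,\ u_1,\dots,u_r\text{ orthonormal},\ t\ge\sum_{i=1}^r\omega(x_i)\Big\},
\]
whose points we write as $(X,Y,t)$. Let $\pi(X,Y,t)=(X,\tr Y,t)$ and
$\cT=\pi(\cM)$. If $\omega(0)<\infty$, the affine map
$(X,r,t)\mapsto(X,\,t+\mu r+(n-r)\omega(0))$ sends $\cT$ onto the epigraph of
$\tr f_\omega+\mu\Rank$ over the matrices of rank at most $k$.

Bertsimas, Cory-Wright and Pauphilet \cite[Theorem 2]{BCP23} describe the convex
hull of this epigraph through the matrix perspective function, assuming that
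$\omega$ is closed, convex and superlinear and that $f_\omega$ is matrix
convex.\footnote{Numbering follows the arXiv version. The theorem is printed with
the level $t$ fixed, and we read $t$ as a variable. With $t$ fixed it fails for
$n=k=\mu=1$, $\omega(x)=x^2$, $t=1/2$: the set is $\{0\}$ and the relaxation
gives $[-1/4,1/4]$.} They leave weaker forms of convexity, nonconvex penalties
and general rectangular matrices open. We settle these cases, and then study the
stronger statement that holds for binary variables: that the perspective gives
the convex hull of $\cM$ itself.

\subsection{Motivating Example}\label{sec:motiv}

Two penalties illustrate the two halves of the paper.

\paragraph{A quartic penalty:} The function $x^4$ is not matrix convex. Its
epigraph is described by $w\ge x^2$ and $\theta\ge w^2$. Replacing each scalar in
this description by a matrix, and the constant $1$ by $Y$, gives
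\begin{equation}\label{eq:quartic}
\begin{pmatrix}Y&X\\X&W\end{pmatrix}\succeq0,\quad
\begin{pmatrix}Y&W\\W&\Theta\end{pmatrix}\succeq0,\quad
Y\preceq\I,\quad \tr Y\le k,\quad \tr\Theta\le t .
\end{equation}
By Theorem \ref{thm:hull}, these constraints project exactly onto $\Conv(\cT)$.
Thus one should take the perspective of a formulation of $\omega$, rather than of
the function $f_\omega$.

\paragraph{A ridge penalty, with $Y$ retained:} Let $\omega(x)=x^2$. For any
square matrix $Z$, symmetric or not, every point of $\cM$ satisfies
\begin{equation}\label{eq:ridge}
t-2\langle Z,X\rangle+\langle Z^\top Z,Y\rangle\ \ge\ \|X-ZY\|_F^2\ \ge\ 0 .
\end{equation}
Suppose that $Z$ has distinct real eigenvalues, with eigenvectors
$v_1,\dots,v_n$. If $X=ZY$, then $\Span(Y)$ is spanned by some of the $v_i$, and
these are pairwise orthogonal because $X$ is symmetric. We can choose the $v_i$
to be orthogonal exactly on the non-edges of a given graph. For $k=n$, the face
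of $\Conv(\cM)$ exposed by \eqref{eq:ridge} is then the stable set polytope of
that graph.

\subsection{Literature Review}

Three lines of work bear on our results: (a) convex hulls of spectral sets, (b)
semidefinite representations of matrix functions, and (c) the simulation of
quantum measurements.

Regarding (a), the scalar perspective reformulation is developed in
\cite{FG,GL}. The most general result on the matrix side is that of Kim,
Tawarmalani and Richard \cite{KTR}; see also \cite{LX,Zhao}. It reduces the hull
of a spectral set to the hull of its ordered spectra by majorization, and needs
no matrix convexity. However, the standard representation of majorization
\cite{BTN} spends an $n\times n$ matrix variable on each partial sum of
eigenvalues, and so has size of order $kn$. These works do not describe the hull
jointly with $Y$. Recent lifted relaxations \cite{CP} address general quadratic
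objectives rather than exact hulls.

Regarding (b), representations of size $O(n)$ are known for particular families,
notably powers and matrix geometric means \cite{HNS,FS}. The convex extension of
the perspective that we use is essentially Matsumoto's maximal $f$-divergence
\cite{Mat}. Substituting matrices into a linear matrix inequality (LMI) is
standard in the theory of operator systems \cite{FNT}.

Regarding (c), $\Conv(\cM)$ is an image of a set of mixtures of projective
measurements, a notion studied in \cite{OGWA}. Our factor $k$ parallels the
optimal postselection probability $1/n$ of \cite{OMP}. Our last theorem parallels
the dimension-free simulation theorem of Kotowski and Oszmaniec \cite{KO}, which
adds depolarizing noise, has no rank constraint, and uses the solution of the
Kadison--Singer problem.

\subsection{Contributions and Structure}

Our contributions are threefold. First, we extend \cite[Theorem 2]{BCP23} to every
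penalty and to rectangular matrices, with semidefinite descriptions of optimal
order (Theorems \ref{thm:hull}--\ref{thm:rect}). Second, we determine, for every
penalty with an affine minorant and all $k$ and $n$, the exact gap between the
perspective relaxation and the closed convex hull of $\cM$ (Theorem
\ref{thm:gap}). We also show that in general no other semidefinite formulation
can close this gap (Theorem \ref{thm:univ}). Third, we give a rounding procedure
whose guarantee is independent of $\omega$, $k$ and $n$ (Theorem
\ref{thm:round}).

Section \ref{sec:back} collects background, Section \ref{sec:T} treats $\cT$, and
Section \ref{sec:M} treats $\cM$. Longer auxiliary proofs are in Appendix
\ref{app}.

\paragraph{Notation:} We write $[n]=\{1,\dots,n\}$, $\mathcal S^n$ for the real
symmetric matrices, $\I$ for the identity, $\Span(X)$ for the range of $X$, and
$X^\dagger$ for its pseudoinverse. Projections are always orthogonal. The convex
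hull of the projections of rank at most $k$ is
$\cF=\{Y:0\preceq Y\preceq\I,\ \tr Y\le k\}$ \cite{OW}.

\section{Background on Lifts and Perspectives}\label{sec:back}

In this section, we record the published results we need and the scalar form of
the perspective reformulation.

\subsection{Preliminaries}

A set is \emph{semidefinite representable} if it is a linear image of the
solution set of finitely many LMIs. The \emph{size} of a representation is the
sum of the orders of its LMIs. Representable sets are convex and semialgebraic.
We use the following facts.
\begin{enumerate}
\item[(F1)] Representability is preserved by affine images, intersections with
affine subspaces, closures, and passage to the dual cone \cite{NP}.
\item[(F2)] Every convex semialgebraic subset of $\R^2$ is representable
\cite{Sch}.
\item[(F3)] The cone of $5\times5$ copositive matrices is not representable
\cite{BKT}.
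\end{enumerate}

\subsection{The Scalar Perspective}

Let $\cK=\Conv(\epi\omega)$. Let $\hK$ be the convex cone generated by $(0,0,1)$
and the points $(x,1,\omega(x))$, $x\in\dom\omega$. Thus
$(\lambda,y,\theta)\in\hK$ if and only if either $y>0$ and
$(\lambda,\theta)/y\in\cK$, or $\lambda=y=0\le\theta$. The next lemma is a form
of the well-known fact that the scalar perspective formulation is ideal
\cite{GL}.

\begin{lemma}\label{lem:scalar}
Let $(\lambda_i,y_i,\theta_i)\in\hK$ and $y_i\le1$ for $i\in[q]$, with
$\sum_iy_i\le k$ and $\sum_i\theta_i\le t$. Then $(\lambda,y,t)$ is a convex
combination of points $(x,z,t')$ such that $z\in\{0,1\}^q$, $\sum_iz_i\le k$,
$x_i=0$ if $z_i=0$, and $t'\ge\sum_{i:z_i=1}\omega(x_i)$.
\end{lemma}

\begin{proof}
The polytope $\{y\in[0,1]^q:\sum_iy_i\le k\}$ is integral, so it has a random
binary point $z$ with mean $y$. For each $i$ with $y_i>0$, independently draw a
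finitely supported $(\xi_i,\eta_i)\in\epi\omega$ with mean
$(\lambda_i,\theta_i)/y_i$, and set $x_i=z_i\xi_i$. Set $x_i=0$ for the other
indices, and let $t'=\sum_{i:y_i>0}z_i\eta_i+(t-\sum_{i:y_i>0}\theta_i)$. The term
in parentheses is nonnegative, and $(x,z,t')$ has mean $(\lambda,y,t)$.
\end{proof}

\section{A Matrix Perspective for Arbitrary Penalties}\label{sec:T}

In this section, we describe $\Conv(\cT)$ with no assumption on $\omega$.

\subsection{The Perspective Relaxation}

\begin{definition}\label{def:R}
The \emph{perspective relaxation} $\cR$ is the set of triples $(X,Y,t)$ with
$Y\in\cF$ for which there are finitely many $x_j\in\dom\omega$ and $M_j\succeq0$
such that
\begin{equation}\label{eq:R}
X=\sum_jx_jM_j,\qquad Y=\sum_jM_j,\qquad t\ge\sum_j\omega(x_j)\tr M_j .
\end{equation}
\end{definition}

Clearly $\cR$ is convex and contains $\cM$.

\begin{remark}\label{rem:gf}
The relaxation of \cite{BCP23} requires $Y\in\cF$ and $t\ge\tr g(X,Y)$, where
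\[
g(X,Y)=Y^{1/2}f_\omega(Y^{-1/2}XY^{-1/2})Y^{1/2}
\]
if $\Span(X)\subseteq\Span(Y)$, and $\tr g=+\infty$ otherwise. Under the
assumptions of that paper it equals $\cR$; compare \cite{Mat}. Indeed, a spectral
decomposition $\sum_jx_j\Pi_j$ of $Y^{-1/2}XY^{-1/2}$ on $\Span(Y)$ gives matrices
$M_j=Y^{1/2}\Pi_jY^{1/2}$ with $\sum_j\omega(x_j)\tr M_j=\tr g(X,Y)$. Conversely,
$\tr g$ is convex and homogeneous, hence subadditive, and
$\tr g(xM,M)=\omega(x)\tr M$.

The formula for $g$ cannot serve beyond matrix convexity. If $\tr g$ is convex,
then so is $W\mapsto\tr g(Y^{1/2}WY^{1/2},Y)=\langle Y,f_\omega(W)\rangle$ for each
$Y\succ0$, which says that $f_\omega$ is matrix convex on $\mathcal S^n$.
\end{remark}

\subsection{Convex Hulls of Low-Rank Sets}

Call $(X,Y,t)$ \emph{compressible} if $Y\in\cF$ and there is a
$\Theta\in\mathcal S^n$ with $\tr\Theta\le t$ such that
\[
(u^\top Xu,\ u^\top Yu,\ u^\top\Theta u)\in\hK\qquad\forall u\in\R^n .
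\]

\begin{theorem}\label{thm:hull}
For every penalty $\omega$, we have $\pi(\cR)=\Conv(\cT)$. More generally,
$\pi(\cL)=\Conv(\cT)$ for every convex set $\cL\supseteq\cM$ of compressible
triples.
\end{theorem}

\begin{proof}
Points of $\cR$ are compressible, with $\Theta=\sum_j\omega(x_j)M_j$, so it
suffices to prove the second claim. The inclusion $\Conv(\cT)\subseteq\pi(\cL)$
follows from convexity. Conversely, let $(X,Y,t)$ be compressible, and write
$X=\sum_i\lambda_iu_iu_i^\top$ in an orthonormal eigenbasis. Put
$y_i=u_i^\top Yu_i$ and $\theta_i=u_i^\top\Theta u_i$. These numbers satisfy the
hypotheses of Lemma \ref{lem:scalar}. The linear map
$(x,z,t')\mapsto(\sum_ix_iu_iu_i^\top,\sum_iz_i,t')$ sends the points supplied by
the lemma into $\cT$, and sends $(\lambda,y,t)$ to $\pi(X,Y,t)$.
\end{proof}

By Remark \ref{rem:gf}, this contains \cite[Theorem 2]{BCP23}. It also justifies
\eqref{eq:quartic}: those constraints are valid for $\cM$, and compressing them
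to a vector $u$ gives a point of $\hK$.

\subsection{Semidefinite Formulations of Linear Size}

Suppose that we have a scalar representation, with matrices of order $d$,
\begin{equation}\label{eq:scalarLMI}
\cK=\Big\{(x,\theta):\ \exists w,\ \ A_0+xA_1+\theta A_2+\sum_lw_lB_l\succeq0\Big\}.
\end{equation}
Let $\cL$ be the set of $(X,Y,t)$ for which there are
$\Theta,W_l,S,S'\in\mathcal S^n$ such that
\begin{equation}\label{eq:lift}
\begin{gathered}
A_0\otimes Y+A_1\otimes X+A_2\otimes\Theta+\sum_lB_l\otimes W_l\succeq0,\\
\begin{pmatrix}Y&X\\X&S\end{pmatrix}\succeq0,\quad
\begin{pmatrix}Y&\Theta\\\Theta&S'\end{pmatrix}\succeq0,\quad
Y\preceq\I,\quad\tr Y\le k,\quad\tr\Theta\le t .
\end{gathered}
\end{equation}

\begin{theorem}\label{thm:size}
The set $\Conv(\cT)$ is semidefinite representable if and only if $\cK$ is
semialgebraic, which holds for every semialgebraic $\omega$. In that case
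$\Conv(\cT)=\pi(\cL)$, a representation of size $(d+5)n+2$ in which $d$ depends
only on $\omega$. If $\dom\omega\ne\{0\}$ and $\Conv(\cT)$ contains no line, then
every representation has size at least $n$.
\end{theorem}

\begin{proof}
We prove the claims in turn.
\begin{itemize}
\item If $\cK$ is semialgebraic, (F2) gives \eqref{eq:scalarLMI}. For a point as
in \eqref{eq:R}, let $w^j$ certify that $(x_j,\omega(x_j))\in\cK$. Then
\eqref{eq:lift} holds with $\Theta=\sum_j\omega(x_j)M_j$, $W_l=\sum_jw^j_lM_j$,
$S=\sum_jx_j^2M_j$ and $S'=\sum_j\omega(x_j)^2M_j$. Hence $\cM\subseteq\cL$.

Now take a point of $\cL$ and a vector $u$. If $u^\top Yu>0$, compress the first
LMI by $\I\otimes u$ and divide by $u^\top Yu$. This shows that
$(u^\top Xu,u^\top\Theta u)/u^\top Yu\in\cK$. If $u^\top Yu=0$, the next two LMIs
force $u^\top Xu=u^\top\Theta u=0$. So Theorem \ref{thm:hull} applies.

\item Conversely, $\cK$ is the image of $\Conv(\cT)\cap\{r=k\}$ under
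$(X,r,t)\mapsto(\tr X,t)/k$. It is therefore semialgebraic when $\Conv(\cT)$ is
representable.

\item Let $\Conv(\cT)$ be a linear image of $\{z:L(z)\succeq0\}$, with $L$ affine
of order $s$. As the image contains no line, the kernel of the linear part of $L$
is mapped to zero. So the image has dimension at most $s(s+1)/2$. It contains $0$
and $(xuu^\top,1,\omega(x))$ for some $x\neq0$ and all unit vectors $u$, so its
dimension is at least $n(n+1)/2$. Thus $s\ge n$.\qedhere
\end{itemize}
\end{proof}

\subsection{Extension to Rectangular Matrices}

Let $\omega$ be any penalty on singular values, extended to an even function, and
let $k\le q=\min(n,m)$. Let $\cT_{n,m}$ consist of the triples
$(\sum_{i=1}^r\sigma_iu_iv_i^\top,r,t)$ with $r\le k$, orthonormal families
$u_i\in\R^n$ and $v_i\in\R^m$, and $t\ge\sum_i\omega(\sigma_i)$. Write
$\widehat X=\left(\begin{smallmatrix}0&X\\X^\top&0\end{smallmatrix}\right)$.

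\begin{theorem}\label{thm:rect}
We have $(X,r,t)\in\Conv(\cT_{n,m})$ if and only if
$(\widehat X,2r,2t)\in\pi(\cR)$, where $\cR$ is formed in dimension $n+m$ with
rank bound $2k$. For semialgebraic $\omega$, the hull therefore has a
representation of size $O(n+m)$.
\end{theorem}

\begin{proof}
Let $X=\sum_{i=1}^q\sigma_iu_iv_i^\top$ be a singular value decomposition. Then
$\widehat X$ has eigenvectors $(u_i,\pm v_i)/\sqrt2$ with eigenvalues
$\pm\sigma_i$, and $|n-m|$ further null vectors. This gives the ``only if'' part,
first on $\cT_{n,m}$ and then on its hull.

Conversely, compress a point $(\widehat X,Y,2t)\in\cR$ with $\tr Y=2r$ to this
eigenbasis. We obtain points $(\pm\sigma_i,y_i^\pm,\theta_i^\pm)\in\hK$ and, by
summing over the further null vectors, a point $(0,y_0,\theta_0)\in\hK$. For
weights $\beta_i\ge0$ summing to one, set
\[
y_i=\tfrac12(y_i^++y_i^-+\beta_iy_0),\qquad
\theta_i=\tfrac12(\theta_i^++\theta_i^-+\beta_i\theta_0).
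\]
Since $y_i^\pm\le1$ and $\sum_iy_i=r\le k\le q$, we can choose $\beta$ so that all
$y_i\le1$. The convex cone $\hK$ is invariant under a sign change of its first
coordinate, so $(\sigma_i,y_i,\theta_i)\in\hK$. Also $\sum_i\theta_i\le t$. Now
apply Lemma \ref{lem:scalar} and the map
$(x,z,t')\mapsto(\sum_ix_iu_iv_i^\top,\sum_iz_i,t')$. The last claim follows from
Theorem \ref{thm:size}.
\end{proof}

\section{Convex Hulls of Mixed-Projection Sets}\label{sec:M}

The results above retain only the trace of $Y$. When $Y$ also enters the
objective, side constraints or branching decisions, the relevant object is
$\cH=\cl\Conv(\cM)$. In this section, we compare $\cR$ with $\cH$. We call $\cR$
\emph{ideal} if $\cl\cR=\cH$. A small example shows that this can fail.

\begin{example}\label{ex}
Let $n=k=2$, let $\omega$ be $0$ on $[0,1]$ and $+\infty$ elsewhere, and let
$0<\varepsilon<1$. Take $Y=\Diag(1,\varepsilon)$ and $X=\frac12vv^\top$ with
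$v=(1,\sqrt\varepsilon)$. Then $0\preceq X\preceq Y$, so $(X,Y,0)\in\cR$. A
decomposition of $Y$ into projections can use only $\Diag(1,0)$ and $\I$, the
latter with weight $\varepsilon$. Hence every $(X',Y,t)\in\Conv(\cM)$ has
$|X'_{12}|\le\varepsilon/2$, whereas $X_{12}=\sqrt\varepsilon/2$. With
$\theta=XY^{-1}X$, $\ell=0$ and $u=1$, the same point contradicts the joint hull
description stated in \cite[Corollary 1]{BCP23}.
\end{example}

From now on we assume that $\omega$ has an affine minorant. Replacing $\omega$ by
its closed convex envelope changes neither $\cH$ nor $\cl\cR$, because each
$(x_j,\omega(x_j))$ can be convexified with its $u_j$ or $M_j$ held fixed. So we
take $\omega$ closed and convex.

Let $\nu\in\{1,2,\dots,\infty\}$ be the number of extreme points of $\epi\omega$,
with $\nu=1$ if $\omega$ is affine on $\R$. Thus $\nu=1$ for the nuclear norm,
$\nu=2$ for a big-$M$ constraint, and $\nu=\infty$ for the ridge, Huber,
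logarithmic and entropy penalties.

\subsection{A Family of Faces}

Let $\Gamma$ be a symmetric matrix with $s\times s$ blocks
$\Gamma_{ij}\in\R^{d_i\times d_j}$ and zero diagonal blocks. Define
\[
\cQ(\Gamma)=\{(Q_1,\dots,Q_s):\ Q_i\text{ is a projection on }\R^{d_i},\ \
Q_i\Gamma_{ij}Q_j=0\ \ \forall i\ne j\}.
\]
The following proposition extends \eqref{eq:ridge} to every penalty (proof
deferred to Appendix \ref{app:face}).

\begin{proposition}\label{prop:face}
Suppose that $2\le s\le\nu$ and $\sum_id_i\le n$. There are
$a_1,\dots,a_s\in\dom\omega$ with the following property for all small
$\varepsilon>0$. Let $V=[V_1\ \cdots\ V_s]$ have $n$ rows and satisfy
$V^\top V=\I+\varepsilon\Gamma$, and define the injective linear map
\[
\Phi(Q)=\sum_{i=1}^s\big(a_iV_iQ_iV_i^\top,\ V_iQ_iV_i^\top,\ \omega(a_i)\tr Q_i\big)
\]
on tuples of symmetric matrices. Then there is a linear function $\Lambda$,
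nonnegative on $\cH$ and zero on the range of $\Phi$, such that
\[
\cH\cap\{\Lambda=0\}
=\Phi\Big(\Conv\Big\{Q\in\cQ(\Gamma):\sum_i\tr Q_i\le k\Big\}\Big).
\]
\end{proposition}

\subsection{The Exact Gap of the Perspective Relaxation}

Since $0\in\cH$, the dilates $c\cH$ increase with $c$.

\begin{theorem}\label{thm:gap}
For all $1\le k\le n$,
\[
\cH\ \subseteq\ \cl\cR\ \subseteq\ \min(k,\nu)\cdot\cH ,
\]
and no smaller factor $c\ge1$ is valid. In particular, $\cR$ is ideal if and only
if $k=1$ or $\nu=1$.
\end{theorem}

\begin{proof}
The first inclusion is clear. Let $p=(X,Y,t)\in\cR$. Diagonalizing the $M_j$ in
\eqref{eq:R} gives unit vectors $u_i$, not necessarily orthogonal, with
\begin{equation}\label{eq:rankone}
p=\sum_im_i\big(x_iu_iu_i^\top,\ u_iu_i^\top,\ \omega(x_i)\big)+(0,0,\tau),
\qquad m_i>0,\quad\sum_im_i\le k,\quad\tau\ge0 .
\end{equation}
\begin{itemize}
\item \emph{Factor $k$.} The triples in the sum lie in $\cM$, as does $0$, and
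$(0,0,1)$ is a recession direction of $\cH$. So $p/k\in\cH$.

\item \emph{Factor $\nu$.} If $\nu<\infty$, then $\epi\omega$ is the sum of its
recession cone and the convex hull of $\nu$ points $(e_l,\omega(e_l))$
\cite[Theorem 18.5]{Roc}. Decomposing each $(x_i,\omega(x_i))$ accordingly gives
\[
p=\sum_{l=1}^\nu\big(e_lN_l,\ N_l,\ \omega(e_l)\tr N_l\big)+\rho,
\qquad N_l\succeq0,\quad\sum_lN_l=Y .
\]
Here $\rho$ is a nonnegative combination of triples $(\xi uu^\top,0,\eta)$, with
$u$ a unit vector and $(\xi,\eta)$ a recession direction of $\epi\omega$. Each
$N_l$ lies in $\cF$, so each of the $\nu$ terms lies in $\Conv(\cM)$. The set
$\cM$ contains a half-line in each direction $(\xi uu^\top,0,\eta)$, so $\rho$ is
a recession direction of $\cH$. Hence $p/\nu\in\cH$.

\item \emph{Optimality.} Let $s=\min(k,\nu)\ge2$. Apply Proposition
\ref{prop:face} with all $d_i=1$ and $\Gamma_{ij}=1$ for $i\ne j$. Then
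$\cQ(\Gamma)$ consists of $0$ and the coordinate vectors. Let
$z=1/(1+(s-1)\varepsilon)$ and $p=\Phi(z,\dots,z)$. Since $zVV^\top\preceq\I$ and
$sz\le k$, we have $p\in\cR$. If $p/c\in\cH$, then $p/c$ lies on the face
$\{\Lambda=0\}$, and so $sz/c\le1$. Letting $\varepsilon\to0$ gives
$c\ge s$.\qedhere
\end{itemize}
\end{proof}

\begin{remark}
For the ridge penalty, no tractable relaxation does much better. Given a graph
with $k$ nodes, let the columns of $V$ be the vectors $v_i$ that have a one in a
coordinate for node $i$ and in a coordinate for each edge at $i$. Let
$Z=V\Diag(1,\dots,k)V^\dagger$, and let $\Lambda$ be the left side of
\eqref{eq:ridge} plus $\langle\I-VV^\dagger,Y\rangle$. These data are rational and
of polynomial size. By the argument of Section \ref{sec:motiv} and Lemma
\ref{lem:closure}, the maximum of $\tr Y$ over $\cH\cap\{\Lambda=0\}$ is the
stability number. Using a set between $\cH$ and $c\cH$ approximates this number
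within a factor $c$. That is NP-hard for $c=k^{1-\delta}$ and any fixed
$\delta>0$ \cite{Zuc}.
\end{remark}

\subsection{Nonexistence of Ideal Semidefinite Formulations}

One might hope to reach $\cH$ by adding variables and LMIs to $\cR$. We now show
that two extreme points in $\epi\omega$ are enough to prevent this. The encoding
in part (b) is inspired by Reineke's theorem that every projective variety is a
quiver Grassmannian \cite{Rei}.

\begin{theorem}\label{thm:univ}
Suppose that $\nu\ge2$.
\begin{enumerate}
\item[(a)] Let $\Gamma$ have order $N$ and any number of blocks. If $k\ge N$ and
$n\ge2N$, then $\Conv\cQ(\Gamma)$ is affinely isomorphic to a face of $\cH$. In
particular, so is the stable set polytope of every graph with $N$ nodes.
\item[(b)] Every nonempty compact convex semialgebraic set is an affine image of a
face of $\cH$, for all sufficiently large $k$ and $n$.
\item[(c)] If $k\ge88$ and $n\ge176$, neither $\Conv(\cM)$ nor $\cH$ is
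semidefinite representable.
\end{enumerate}
\end{theorem}

\begin{proof}
We repeatedly use that an affine function which is nonnegative on a set exposes,
in the convex hull of that set, the convex hull of its zeros.

(a) Let $\Gamma$ have $q$ blocks. Choose $\delta>0$ and an invertible
$W=[W_1\ \cdots\ W_q]$ with $W^\top W=\I+\delta\Gamma$. Let $D$ be block diagonal
with $i$th block $i\,\I$, and set
\[
H=W^{-\top}DW^{-1},\qquad T=H^{1/2},\qquad Z=WD^{-1}W^{-1}.
\]
Apply Proposition \ref{prop:face} with two blocks of order $N$ and off-diagonal
block $T$. It involves the pairs of projections $(P,P')$ on $\R^N$ with $PTP'=0$.
For such a pair, $\Span(P')$ is orthogonal to $TE$, where $E=\Span(P)$. Hence
$\tr P+\tr P'\le N\le k$, and the convex hull of all these pairs is isomorphic to
a face of $\cH$.

Pass to the face $\tr P+\tr P'=N$. Here $E$ is arbitrary and $\I-P'$ projects
onto $TE$. Therefore, for any basis matrix $U$ of $E$,
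\[
S:=T^{-1}(\I-P')T^{-1}=U(U^\top HU)^{-1}U^\top .
\]
It follows that $SHS=S$ and $PS=S$, so
\[
\|T(S-ZP)\|_F^2=\tr S-2\tr(SHZ)+\tr(Z^\top HZP).
\]
The right side is affine in $(P,P')$. We may thus pass to the face $S=ZP$.

If $S=ZP$, then $E$ is invariant under $Z$. So $E=\bigoplus_iE_i$, where $E_i$
lies in the eigenspace $\Span(W_i)$ of $Z$. The $E_i$ are eigenspaces of the
symmetric matrix $S$ for distinct eigenvalues, so they are mutually orthogonal.
This means that $P=\sum_iW_iQ_iW_i^\top$ for some $Q\in\cQ(\Gamma)$.

Conversely, let $Q\in\cQ(\Gamma)$, and write $Q_i=U_iU_i^\top$ with
$U_i^\top U_i=\I$. Then $P=\sum_iW_iQ_iW_i^\top$ is a projection, and the basis
$U=[W_1U_1\ \cdots\ W_qU_q]$ gives $S=\sum_ii^{-1}W_iQ_iW_i^\top=ZP$. The map
$Q\mapsto(P,P')$ is affine and injective, which proves the first claim. For the
second, take blocks of order one and let $\Gamma$ be the adjacency matrix.

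(b) Let $B_1,\dots,B_p\in\mathcal S^d$ be such that every nonzero common zero of
the forms $w^\top B_lw$ has $w_1\ne0$. We first show that
\begin{equation}\label{eq:quadrics}
\Conv\{ww^\top:\ \|w\|=1,\ w^\top B_lw=0\ \ \forall l\in[p]\}
\end{equation}
is isomorphic to a face of some $\Conv\cQ(\Gamma)$ with $N=d(p+2)$.

Use blocks of order $d$, indexed by $0,1,\dots,p$ and $*$. Set $\Gamma_{*l}=\I$
for $0\le l\le p$, set $\Gamma_{0l}=B_l$ for $l\in[p]$, complete $\Gamma$ by
symmetry, and let the other blocks vanish. The inequalities
$\tr Q_*+\tr Q_l\le d$ are valid, and they are all tight exactly when
$Q_0=\dots=Q_p=\I-Q_*$. The remaining constraints then read $Q_0B_lQ_0=0$. Every
vector of $\Span(Q_0)$ is thus a common zero, so this subspace meets $\{w_1=0\}$
only at the origin, and $\tr Q_0\le1$. The face $\tr Q_0=1$ is
\eqref{eq:quadrics}.

A compact semialgebraic set is a finite union of sets
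$\{g_1\ge0,\dots,g_r\ge0\}$ with polynomial $g_i$ \cite[Theorem 2.7.2]{BCR}.
Writing $g_i=s_i^2$ shows that it is a coordinate projection of a compact real
algebraic set. After introducing variables for monomials, we may assume that this
algebraic set is defined by equations of degree at most two. After adding one
slack variable, we may assume that one of the equations is $\|z\|^2=R^2$, where
$z$ is the vector of all variables. Homogenize the equations to quadratic forms in
$w=(w_1,z)$. The equation $\|z\|^2=R^2w_1^2$ makes $w_1\neq0$ at every nonzero
common zero. The unit common zeros are the vectors $\pm(1,z)/\sqrt{1+R^2}$ with
$z$ in the algebraic set, so $z$ is a linear function of $ww^\top$. The given
convex set is therefore a linear image of \eqref{eq:quadrics}, and (a) applies.

(c) Take $w=(w_1,y,z)\in\R\times\R^5\times\R^5$ and the six equations
$\|y\|^2=w_1^2$ and $w_1y_i=z_i^2$. If $w_1=0$ they force $w=0$, so the
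construction applies with $N=11\cdot8=88$. The block $yy^\top$ of $ww^\top$ takes,
up to positive scaling, exactly the values $yy^\top$ with $0\neq y\in\R^5_+$. The
dual cone of this image of \eqref{eq:quadrics} is the $5\times5$ copositive cone.
A face of $\cH$ is its intersection with an affine subspace, so (F1) and (F3) give
the claim.
\end{proof}

\subsection{A Dimension-Free Rounding Guarantee}

Theorem \ref{thm:gap} scales $X$, $Y$ and $t$ by a common factor. We now show that
the dependence on $k$ disappears if $Y$ is treated separately. If
$0\in\dom\omega$, we may assume that $\omega(0)=0$, after replacing $t$ by
$t-\omega(0)\tr Y$.

\begin{theorem}\label{thm:round}
Let $\omega$ be convex with $\omega(0)=0$. For every $(X,Y,t)\in\cR$ there is a
$Y'\preceq Y$ such that $(X/12,\,Y',\,t/12)\in\Conv(\cM)$. Moreover,
$(X/24,\,Y/2,\,t/24)\in\Conv(\cM)$.
\end{theorem}

Example \ref{ex} shows that no constant would suffice if we required $Y'=Y$. The
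proof combines a randomized form of the barrier method of \cite{BSS,LS} with
determinantal sampling. The following identities are known \cite{DKM}; we include
a proof in Appendix \ref{app:dpp}.

\begin{lemma}\label{lem:dpp}
Let $v_1,\dots,v_k\in\R^n$ and $L=\sum_jv_jv_j^\top$. Draw $\cJ\subseteq[k]$ with
probability proportional to the Gram determinant of $(v_j)_{j\in\cJ}$, and let $P$
project onto the span of these vectors. Then
$\Pr(j\in\cJ)=v_j^\top(\I+L)^{-1}v_j$ and $\E P=\I-(\I+L)^{-1}\preceq L$.
\end{lemma}

\begin{proof}[Proof of Theorem \ref{thm:round}]
Use \eqref{eq:rankone}, where we may assume that $\tau=0$. Draw independent
indices $i_1,\dots,i_k$, each equal to $i$ with probability $m_i/k$ and null with
the remaining probability. Let $v_j=u_{i_j}$, with $v_j=0$ for a null index. Then
$\E v_jv_j^\top=Y/k\preceq\I/k$.

\emph{Weights.} Let $b_j=\frac12+\frac j{2k}$ and $B_0=0$, and define recursively
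\[
R_j'=(b_j\I-B_{j-1})^{-1},\qquad \gamma_j=\frac1{2+v_j^\top R_j'v_j},\qquad
B_j=B_{j-1}+\gamma_jv_jv_j^\top .
\]
Since $\gamma_jv_j^\top R'_jv_j<1$, induction gives $B_j\prec b_j\I$. In
particular, $B_k\prec\I$. Put $R_j=(b_j\I-B_j)^{-1}$. The Sherman--Morrison formula
gives $R_j=R_j'+\frac12R_j'v_jv_j^\top R_j'$. Also $R_{j-1}\succeq R'_j\succ0$,
these two matrices commute, and $R_{j-1}-R_j'=\frac1{2k}R_{j-1}R_j'$. Hence
\[
\E[R_j\mid v_1,\dots,v_{j-1}]\ \preceq\ R_j'+\tfrac1{2k}(R_j')^2\ \preceq\ R_{j-1}.
\]
It follows that $\E R_j'\preceq\E R_{j-1}\preceq R_0=2\I$. As $R_j'$ is independent
of $i_j$, we obtain $\E[1/\gamma_j\mid i_j=i]\le4$.

\emph{Thinning.} Given the $v_j$, draw $\cJ$ and $P$ as in Lemma \ref{lem:dpp}.
Then $\Rank(P)\le k$ and $Y':=\E P\preceq\E L=Y$. A null index is never selected.
For a unit vector $v_j$, the Cauchy--Schwarz inequality gives
$v_j^\top(\I+L)^{-1}v_j\ge1/(1+v_j^\top Lv_j)$. Moreover,
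$\E[1+v_j^\top Lv_j\mid i_j=i]\le2+\frac{k-1}k\le3$. The function $1/(\alpha\beta)$
is jointly convex for $\alpha,\beta>0$, so Jensen's inequality yields
\[
\E[\gamma_j\mathbf 1_{j\in\cJ}\mid i_j=i]\ \ge\ \frac1{4\cdot3}.
\]
Summing over $j$ gives $\E\sum_{j\in\cJ:\,i_j=i}\gamma_j\ge m_i/12$. Choose
constants $\rho_i\in(0,1]$ so that the weights $c_j=\rho_{i_j}\gamma_j$ satisfy
$\E\sum_{j\in\cJ:\,i_j=i}c_j=m_i/12$ for every $i$.

\emph{Feasibility.} Let $Z=\sum_{j\in\cJ}c_jx_{i_j}v_jv_j^\top$ and
$t'=\sum_{j\in\cJ}c_j\omega(x_{i_j})$. Then $\E(Z,P,t')=(X/12,Y',t/12)$. Let $e$
run through an orthonormal eigenbasis of $Z$ in $\Span(P)$. The eigenvalue at $e$
is $\sum_{j\in\cJ}c_j(e^\top v_j)^2x_{i_j}$, and the coefficients
$c_j(e^\top v_j)^2$ sum to at most $e^\top B_ke\le1$. By convexity and
$\omega(0)=0$, the penalty of this eigenvalue is at most
$\sum_{j\in\cJ}c_j(e^\top v_j)^2\omega(x_{i_j})$. Summing over $e$ bounds the total
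penalty by $t'$, so $(Z,P,t')\in\cM$. This proves the first claim.

Finally, $Y-Y'\in\cF$, so $(0,Y-Y',0)\in\Conv(\cM)$. Averaging this point with
$(X/12,Y',t/12)$ proves the second claim.
\end{proof}

\section{Conclusion}

If the projection matrix enters a model only through its trace, the perspective
gives the convex hull for every penalty and every matrix shape, and has linear
size whenever the hull is semidefinite representable at all. If the projection
matrix is retained, the gap is exactly $\min(k,\nu)$. For $\nu\ge2$ and large rank
bounds, no semidefinite formulation closes it, although the relaxation remains
within absolute constants in the sense of Theorem \ref{thm:round}.

Three questions remain open: (1) the best constant in Theorem \ref{thm:round},
where we do not claim that $12$ is optimal, (2) the representability of $\cH$ for
$k\ge2$ below the thresholds of Theorem \ref{thm:univ}(c), and (3) analogs of
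Section \ref{sec:M} for rectangular matrices.

\begin{thebibliography}{99}\small
\bibitem{BSS} J. Batson, D. A. Spielman, and N. Srivastava. Twice-Ramanujan
sparsifiers. \emph{SIAM J. Comput.}, 41, 2012.
\bibitem{BTN} A. Ben-Tal and A. Nemirovski. \emph{Lectures on Modern Convex
Optimization}. SIAM, 2001.
\bibitem{BCP22} D. Bertsimas, R. Cory-Wright, and J. Pauphilet. Mixed-projection
conic optimization: A new paradigm for modeling rank constraints. \emph{Oper.
Res.}, 70, 2022.
\bibitem{BCP23} D. Bertsimas, R. Cory-Wright, and J. Pauphilet. A new perspective
on low-rank optimization. \emph{Math. Program.}, 202, 2023. arXiv:2105.05947.
\bibitem{BCR} J. Bochnak, M. Coste, and M.-F. Roy. \emph{Real Algebraic
Geometry}. Springer, 1998.
\bibitem{BKT} M. Bodirsky, M. Kummer, and A. Thom. Spectrahedral shadows and
completely positive maps on real closed fields. arXiv:2206.06312.
\bibitem{CP} R. Cory-Wright and J. Pauphilet. Compact lifted relaxations for
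low-rank optimization. arXiv:2603.20228.
\bibitem{DKM} M. Derezi\'nski, R. Khanna, and M. W. Mahoney. Improved guarantees
and a multiple-descent curve for column subset selection and the Nystr\"om method.
\emph{NeurIPS}, 2020.
\bibitem{FS} H. Fawzi and J. Saunderson. Lieb's concavity theorem, matrix
geometric means, and semidefinite optimization. \emph{Linear Algebra Appl.}, 513,
2017.
\bibitem{FG} A. Frangioni and C. Gentile. Perspective cuts for a class of convex
0--1 mixed integer programs. \emph{Math. Program.}, 106, 2006.
\bibitem{FNT} T. Fritz, T. Netzer, and A. Thom. Spectrahedral containment and
operator systems with finite-dimensional realization. \emph{SIAM J. Appl. Algebra
Geom.}, 1, 2017.
\bibitem{GL} O. G\"unl\"uk and J. Linderoth. Perspective reformulations of mixed
integer nonlinear programs with indicator variables. \emph{Math. Program.}, 124,
2010.
\bibitem{HNS} J. W. Helton, J. Nie, and J. S. Semko. Free semidefinite
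representation of matrix power functions. arXiv:1305.4289.
\bibitem{KTR} J. Kim, M. Tawarmalani, and J.-P. P. Richard. Convexification of
permutation-invariant sets and an application to sparse principal component
analysis. \emph{Math. Oper. Res.}, 47, 2022.
\bibitem{KO} M. Kotowski and M. Oszmaniec. Pretty-good simulation of all quantum
measurements by projective measurements. arXiv:2501.09339.
\bibitem{LS} Y. T. Lee and H. Sun. Constructing linear-sized spectral
sparsification in almost-linear time. \emph{SIAM J. Comput.}, 47, 2018.
\bibitem{LX} Y. Li and W. Xie. On the partial convexification for low-rank
spectral optimization: Rank bounds and algorithms. arXiv:2305.07638.
\bibitem{Mat} K. Matsumoto. A new quantum version of $f$-divergence.
arXiv:1311.4722.
\bibitem{NP} T. Netzer and D. Plaumann. \emph{Geometry of Linear Matrix
Inequalities}. Birkh\"auser, 2023.
\bibitem{OGWA} M. Oszmaniec, L. Guerini, P. Wittek, and A. Ac\'in. Simulating
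positive-operator-valued measures with projective measurements. \emph{Phys. Rev.
Lett.}, 119, 2017.
\bibitem{OMP} M. Oszmaniec, F. B. Maciejewski, and Z. Pucha{\l}a. Simulating all
quantum measurements using only projective measurements and postselection.
\emph{Phys. Rev. A}, 100, 2019.
\bibitem{OW} M. L. Overton and R. S. Womersley. On the sum of the largest
eigenvalues of a symmetric matrix. \emph{SIAM J. Matrix Anal. Appl.}, 13, 1992.
\bibitem{Rei} M. Reineke. Every projective variety is a quiver Grassmannian.
\emph{Algebr. Represent. Theory}, 16, 2013.
\bibitem{Roc} R. T. Rockafellar. \emph{Convex Analysis}. Princeton University
Press, 1970.
\bibitem{Sch} C. Scheiderer. Semidefinite representation for convex hulls of real
algebraic curves. \emph{SIAM J. Appl. Algebra Geom.}, 2, 2018.
\bibitem{Zhao} R. Zhao. On the convexification of spectral sets induced by
non-invariant sets. arXiv:2405.14143.
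\bibitem{Zuc} D. Zuckerman. Linear degree extractors and the inapproximability of
Max Clique and Chromatic Number. \emph{Theory Comput.}, 3, 2007.
\end{thebibliography}

\appendix
\section{Omitted Proofs}\label{app}

\subsection{Proof of Proposition \ref{prop:face}}\label{app:face}

Recall that $\omega$ is proper, closed and convex. We need two lemmas. The first
finds points of quadratic growth without assuming smoothness.

\begin{lemma}\label{lem:sharp}
If $2\le s\le\nu$ and $s$ is finite, there are distinct $a_1,\dots,a_s$, affine
functions $\ell_i$ with $\ell_i(a_i)=\omega(a_i)$, and $c>0$ such that
\[
\omega(x)-\ell_i(x)\ \ge\ c\min(|x-a_i|,\,|x-a_i|^2)\qquad\forall x\in\R .
\]
\end{lemma}

\begin{proof}
Since $\omega$ is not affine on $\R$, the domain of its conjugate $\omega^*$ has a
nonempty interior $J$. Monotone functions are differentiable almost everywhere, so
for almost every $b\in J$ there is an $a$ with
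$\omega^*(b+h)=\omega^*(b)+ah+O(h^2)$.

Suppose that only $s'<s$ slopes $a$ arise in this way. Then $\omega^*$ is piecewise
affine on $\cl J$ with $s'$ pieces. By conjugacy, $\epi\omega$ is the sum of a cone
and the convex hull of $s'$ points, so $\nu\le s'$, a contradiction. We can
therefore choose $s$ pairs $(a,b)$ with distinct slopes $a$.

Fix one pair and let $\ell(x)=bx-\omega^*(b)$, so that $\ell(a)=\omega(a)$. For
some $h_0,\kappa>0$ and all $|h|\le h_0$,
\[
\omega(x)\ \ge\ (b+h)x-\omega^*(b+h)\ \ge\ \ell(x)+h(x-a)-\kappa h^2 .
\]
Let $\eta=\min(h_0,1/(2\kappa))$ and
$h=\eta\,\mathrm{sign}(x-a)\min(1,|x-a|)$. This gives the bound with $c=\eta/2$.
Take the least of the $s$ constants.
\end{proof}

The second lemma shows that taking the closure adds nothing to the faces we use.

\begin{lemma}\label{lem:closure}
Let $\Lambda$ be linear and nonnegative on $\cM$, and suppose that
$\|p\|\le\kappa(1+\Lambda(p))$ for all $p\in\cM$. Then
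$\cH\cap\{\Lambda=0\}=\Conv(\cM\cap\{\Lambda=0\})$.
\end{lemma}

\begin{proof}
The set $\cM$ is closed, because $\omega$ is lower semicontinuous and orthonormal
frames form a compact set. Let $p\in\cH$ with $\Lambda(p)=0$. By Carath\'eodory's
theorem, $p$ is a limit of convex combinations $\sum_l\alpha^m_lp^m_l$ of a fixed
number of points of $\cM$. Then $\alpha_l^m\Lambda(p_l^m)\to0$ for each $l$. Pass
to a subsequence with $\alpha_l^m\to\alpha_l$. If $\alpha_l=0$, the growth bound
gives $\alpha_l^mp_l^m\to0$. If $\alpha_l>0$, then $\Lambda(p_l^m)\to0$, so
$p_l^m$ is bounded and has a limit point in $\cM\cap\{\Lambda=0\}$. Hence $p$ is a
convex combination of such points. The other inclusion is clear.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:face}]
Take $a_i$ and $\ell_{ii}=\ell_i$ from Lemma \ref{lem:sharp}. For $i\ne j$, let
$\ell_{ij}$ be the affine function that agrees with $\omega$ at $a_i$ and $a_j$.
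Put $\varphi_{ij}=\omega-\ell_{ij}$. Up to diagonal scaling, these functions form
a matrix of second divided differences, as in Kraus's criterion for matrix
convexity. We claim that, for some $\kappa$,
\begin{equation}\label{eq:kraus}
|\varphi_{ij}(x)|\le\kappa\sqrt{\varphi_{ii}(x)\varphi_{jj}(x)}
\qquad\forall x\in\dom\omega,\ i\neq j .
\end{equation}
Indeed, $\varphi_{ij}-\varphi_{ii}$ is a constant multiple of $x-a_i$, and Lemma
\ref{lem:sharp} gives $|x-a_i|\le\varphi_{ii}/c+\sqrt{\varphi_{ii}/c}$. The same
holds with $i$ and $j$ exchanged. So $|\varphi_{ij}|\le\kappa'(m+\sqrt m)$, where
$m=\min(\varphi_{ii},\varphi_{jj})$. Also
$M=\max(\varphi_{ii},\varphi_{jj})\ge c_0$ for some constant $c_0>0$, since $x$ is
at distance at least $|a_i-a_j|/2$ from $a_i$ or $a_j$. Thus
$m+\sqrt m\le(1+c_0^{-1/2})\sqrt{mM}$, which proves \eqref{eq:kraus}.

Let the columns of $V_0$ be an orthonormal basis of $\Span(V)^\perp$. For small
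$\varepsilon$, the matrix $\widetilde V=[V\ V_0]$ is invertible. We can therefore
define $A,C\in\mathcal S^n$ by the identity in $x$
\[
\widetilde V^\top(xA+C)\widetilde V
=\Diag\Big(\big[\ell_{ij}(x)V_i^\top V_j\big]_{i,j\in[s]},\ (\ell_1(x)-1)\I\Big).
\]
For $x\in\dom\omega$, let $F(x)=\omega(x)\I-xA-C$. The matrix
$\widetilde V^\top F(x)\widetilde V$ has diagonal blocks $\varphi_{ii}(x)\I$ and
$(\varphi_{11}(x)+1)\I$. Its only other nonzero blocks are
$\varepsilon\varphi_{ij}(x)\Gamma_{ij}$. If
$\varepsilon\kappa s\max_{i,j}\|\Gamma_{ij}\|\le\frac12$, then \eqref{eq:kraus} and
the Cauchy--Schwarz inequality give
\[
\widetilde V^\top F(x)\widetilde V\ \succeq\
\tfrac12\Diag\big(\varphi_{11}(x)\I,\dots,\varphi_{ss}(x)\I,\ (\varphi_{11}(x)+1)\I\big).
\]
This has three consequences.
\begin{itemize}
\item $F(x)\succeq0$, and $F(x)\succ0$ unless $x\in\{a_1,\dots,a_s\}$.
\item $\ker F(a_i)=\Span(V_i)$. One inclusion follows from the bound, and the
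other from $\varphi_{ij}(a_i)=0$ for all $j$.
\item $F(x)\succeq(c_1|x|-c_2)\I$ for some constants $c_1,c_2>0$.
\end{itemize}

Set $\Lambda(X,Y,t)=t-\langle A,X\rangle-\langle C,Y\rangle$. Then
$\Lambda(\Phi(Q))=\sum_i\langle F(a_i),V_iQ_iV_i^\top\rangle=0$. At a point of
$\cM$,
\[
\Lambda=\Big(t-\sum_{l=1}^r\omega(x_l)\Big)+\sum_{l=1}^ru_l^\top F(x_l)u_l\ \ge\ 0 .
\]
Equality holds exactly when $t=\sum_l\omega(x_l)$ and, for each $l$, there is an
$i$ with $x_l=a_i$ and $u_l\in\Span(V_i)$. Since $V_i^\top V_i=\I$, the projection
onto the span of the $u_l$ with $x_l=a_i$ is $V_iQ_iV_i^\top$ for a projection
$Q_i$. Two such projections have product
$\varepsilon V_iQ_i\Gamma_{ij}Q_jV_j^\top$, which vanishes if and only if
$Q_i\Gamma_{ij}Q_j=0$. Hence
\[
\cM\cap\{\Lambda=0\}=\Phi\Big(\Big\{Q\in\cQ(\Gamma):\sum_i\tr Q_i\le k\Big\}\Big).
\]
By the third consequence, $\|X\|$ is at most a constant times $1+\Lambda$ on
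$\cM$. The same then holds for $|t|$, since
$t=\Lambda+\langle A,X\rangle+\langle C,Y\rangle$ and $Y$ is bounded. Lemma
\ref{lem:closure} completes the proof.
\end{proof}

\subsection{Proof of Lemma \ref{lem:dpp}}\label{app:dpp}

\begin{proof}
Let $\Delta(\cJ)$ denote the Gram determinant, with $\Delta(\emptyset)=1$.
Expanding in principal minors gives $\sum_{\cJ}\Delta(\cJ)=\det(\I+L)$. Applying
this identity without $v_j$ gives
\[
\Pr(j\notin\cJ)=\frac{\det(\I+L-v_jv_j^\top)}{\det(\I+L)}=1-v_j^\top(\I+L)^{-1}v_j .
\]
Appending a vector $u$ to the family indexed by $\cJ$ multiplies its Gram
determinant by $u^\top(\I-P)u$. Applying the identity with $u$ appended therefore
gives
\[
\E\,u^\top(\I-P)u=\frac{\det(\I+L+uu^\top)-\det(\I+L)}{\det(\I+L)}
=u^\top(\I+L)^{-1}u .\qedhere
\]
\end{proof}

\end{document}
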